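\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Var}{Var}

\title{The growth of the random planar process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the random planar graph process, in which the edges of $K_n$ are offered in a uniformly random order and an edge is accepted if the graph stays planar. It is known that $\Theta(n)$ offers are needed to accept $(1-\varepsilon)n$ edges and that $\Theta(n^2)$ offers are needed to accept $(1+\varepsilon)n$ edges. We determine the transition between these regimes. After $t=n/2+s$ offers, where $s\gg n^{2/3}$, the accepted graph has excess $\Theta(s^{3/2}/t)$ with high probability. This is the square root of the excess of the offered graph, up to a constant factor. Consequently, accepting $n+k$ edges takes $\Theta(n\log n+k^2)$ offers, and the graph becomes connected when it has $n+\Theta(\sqrt{n\log n})$ edges. The same results hold for many other minor-closed classes, including outerplanar graphs and graphs on a fixed surface.
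\end{abstract}

\section{Introduction}\label{sec:introduction}

In the process of Erd\H{o}s and R\'enyi \cite{ER59,ER60}, the $N=\binom n2$ edges of $K_n$ arrive one at a time in a uniformly random order $e_1,\ldots,e_N$. We write $\Gamma_t$ for the graph formed by the first $t$ of them.

In a constrained process, an arriving edge is kept only if the graph still has a prescribed property. Local constraints, such as bounded degree or the absence of a fixed subgraph, have been studied in great detail \cite{RW92,ESW95,BK10}. For global constraints there is no standard method. The examples that have been analyzed include colourability \cite{KSV09}, bounded matching number \cite{KKLS18}, the K\H{o}nig property \cite{KKMS20} and planarity.

The planar process was introduced by Gerke, Schlatter, Steger and Taraz \cite{GSST08}. Let $P_0$ be the empty graph on an $n$-element set $V$. If $P_{t-1}+e_t$ is planar, then $e_t$ is \emph{accepted} and $P_t=P_{t-1}+e_t$. Otherwise $e_t$ is \emph{rejected} and $P_t=P_{t-1}$. The basic problem is to find how fast $P_t$ grows or, equivalently, the number $q(a)$ of offers needed to accept $a$ edges. Gerke et al.\ proved that $q((1+\varepsilon)n)=\Theta(n^2)$ with high probability (w.h.p.), and that the graph is connected by then. They asked what happens earlier. Kang and Missethan \cite{KM23} answered this for $t=O(n)$ and for a wide family of minor-closed classes. In particular, they found the asymptotic value of $q((1-\varepsilon)n)$, which is linear in $n$.

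These results leave open the transition at $n+o(n)$ accepted edges, where $q$ passes from linear to quadratic. The transition is governed by the \emph{excess} of $P_t$, which is $e(P_t)-n$ once $P_t$ is connected and has a cycle. For $n\ll t\ll n^2$, the two papers show that the excess is $o(n)$, and they do not give its order.

We determine this order in the whole supercritical range and for every class considered in \cite{KM23}. For $t\ge n$ it is $\sqrt t$. Curien and Le Gall \cite{CLG11} found the same exponent for non-crossing random chords in a disk, where the boundary and the embedding are fixed in advance.

The principal difficulty is that the acceptance of an edge depends on the whole graph. For an upper bound, one can split a spanning tree into connected parts and contract them. Kang and Missethan used such contractions to show that edges are rejected just above the critical point. To obtain the right order in this way, we need $O(n/m)$ parts with at most $m$ vertices each. A general tree has no such partition, and the usual splitting lemma loses a factor equal to the maximum degree, which is unbounded here. For a lower bound valid in every class, we need many disjoint pendant subtrees of a prescribed size.

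We obtain both from an auxiliary process that resembles, and is named after, one of Lou, Song and Yan \cite{LSY26}. To analyze the induced-$P_4$-free process, they run an auxiliary skeleton process on the same ordering, which ignores all edges between two non-isolated vertices. They then treat the ignored pairs by exchangeability. In our process, ``isolated'' corresponds to ``lying in a component with fewer than $L$ vertices''. The resulting \emph{$L$-skeleton} is a subforest of $P_t$ that does not depend on the constraint, and its large trees grow like the colours of a P\'olya urn. We use it with a small $L$ for the upper bound and with a larger $L$ for the lower bound.

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} collects the tools. We analyze the $L$-skeleton in Section~\ref{sec:skeleton} and use it to partition the spanning tree in Section~\ref{sec:tree}. In Section~\ref{sec:original} we return to the original process and prove the main theorem and its corollaries.

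\section{Main results}\label{sec:main}

Let $\tau(H)$ be the number of tree components of a graph $H$. The \emph{excess} of $H$ is
\[
\ex(H)=e(H)-|V(H)|+\tau(H).
\]
Thus $\ex(H)$ is the sum of $e(U)-|V(U)|$ over the components $U$ that contain a cycle. We work with the classes of Kang and Missethan \cite{KM23}.

\begin{definition}
A class $\cP$ of graphs is \emph{admissible} if it contains all edgeless graphs but not all graphs, and it is closed under isomorphism, under taking minors, under adding an edge between two components, and under adding an edge inside a tree component.
\end{definition}

Examples are planar graphs, outerplanar graphs, series-parallel graphs, cactus graphs, graphs embeddable in a fixed surface, and $K_j$-minor-free graphs for any $j\ge4$. From now on $\cP$ is a fixed admissible class, and $e_t$ is accepted if and only if $P_{t-1}+e_t\in\cP$.

\begin{thm}\label{thm:main}
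There are constants $c,C>0$, depending only on $\cP$, with the following property. If $t=n/2+s\le N$ and $s/n^{2/3}\to\infty$, then w.h.p.
\[
c\,\frac{s^{3/2}}{t}\le \ex(P_t)\le C\,\frac{s^{3/2}}{t}.
\]
In particular, $\ex(P_t)=\Theta(\sqrt t)$ w.h.p.\ for $n\le t\le N$.
\end{thm}

In this range $\ex(\Gamma_t)$ has order $s^3/t^2$, so the theorem says that $\ex(P_t)$ has the order of $\sqrt{\ex(\Gamma_t)}$. For $t\le n/2+O(n^{2/3})$, even $\ex(\Gamma_t)$ is bounded in probability \cite{JKLP93}. We do not determine a leading constant.

The upper bound rests on a strengthening (Proposition~\ref{pro:tame}) of the following statement about the minimum spanning tree $T$ of $K_n$, where $e_t$ has weight $t$.

\begin{thm}\label{thm:partition}
There is an absolute constant $C$ such that, for every $m=m(n)$ with $1\le m\le n^{2/3}$, w.h.p.\ the vertex set of $T$ can be partitioned into at most $Cn/m$ subtrees with at most $m$ vertices each.
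\end{thm}

Theorem~\ref{thm:main} describes the transition of $q(a)=\min\{t:e(P_t)=a\}$.

\begin{cor}\label{cor:queries}
There is $\delta=\delta(\cP)>0$ such that each of the following holds w.h.p.
\begin{enumerate}[label=(\roman*)]
\item If $\sqrt{n\log n}\ll k\ll n$, then $q(n-k)=\frac n2\bigl(\log(n/k)+o(1)\bigr)$.
\item If $0\le k=O(\sqrt{n\log n})$, then $q(n-k)=\frac n4(\log n-\log\log n)+O(n)$.
\item If $0\le k\le\delta n$, then $q(n+k)=\Theta(n\log n+k^2)$.
\end{enumerate}
\end{cor}

A non-edge $e$ of $P_t$ is \emph{addable} if $P_t+e\in\cP$. Let $\add(t)$ be the number of addable pairs.

\begin{cor}\label{cor:further}
There is $\delta=\delta(\cP)>0$ such that each of the following holds w.h.p.
\begin{enumerate}[label=(\roman*)]
\item When the process first becomes connected, it has $n+\Theta(\sqrt{n\log n})$ edges.
\item If $2n\log n\le t\le\delta n^2$, then $\add(t)=\Theta(n^2/\sqrt t)$.
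\item If $t=n/2+s$ with $n^{2/3}\ll s\ll n$, then $(16/3+o(1))s^3/n^2$ of the first $t$ edges are rejected.
\end{enumerate}
\end{cor}

Part (i) replaces the error term $o(n)$ that follows from \cite{GSST08,KM23} by its true order. In part (iii), only the order $\Theta(s^3/n^2)$ was known \cite{KM23}.

The proof has three steps. We first show that the large trees of the $L$-skeleton share the vertices evenly. We then deduce that, after a few edges are deleted, no vertex of $T$ has many large branches. Finally, we add the edges outside $T$. Contracting a partition of $T$ bounds the rate at which they are accepted from above, and pendant subtrees bound it from below.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that depend at most on $\cP$ and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$, and we assume that $n$ is large.

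We work in continuous time. Each pair $e$ is offered at time $\xi_e$, where the \emph{clocks} $\xi_e$ are independent exponential variables with mean $n$. Let $\Gamma(r)$ and $P(r)$ be the offered and accepted graphs at time $r$. Then $\Gamma(r)$ is the binomial random graph with edge probability $1-e^{-r/n}$. Given the past, each unoffered pair is offered at rate $1/n$. We use the standard fact that a counting process whose rate is at most (at least) $\rho$ before a stopping time can be coupled with a Poisson process of rate $\rho$ so that, up to that time, it has at most (at least) as many jumps.

The first lemma is classical \cite{ER60,Bol84,Luc90}.

\begin{lemma}\label{lem:giant}
Let $0<\delta=\delta(n)\le1$ and $n\delta^3\to\infty$. W.h.p.\ the largest component of $\Gamma(1+\delta)$ has between $n\delta/2$ and $3n\delta$ vertices, and every other component has at most $C\delta^{-2}\log(n\delta^3)$ vertices and at most one cycle.
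\end{lemma}

Put $g(r)=r-1-\log r$. We have $g(r)\ge(r-1)^2/4$ for $r\le2$, $g(r)\le(r-1)^2$ for $r\ge1/2$, and $g(r)\ge r/7$ for $r\ge2$.

Let $Z_r$ be the total progeny of a branching process with Poisson offspring of mean $r$. The number of vertices of $\Gamma(r)$ reachable from $\ell$ given vertices is stochastically dominated by a sum of $\ell$ independent copies of $Z_r$. Recall that $\Pr(Z_{1+\delta}=\infty)\le2\delta$ and
\[
\Pr(Z_r=k)=\frac{(rk)^{k-1}e^{-rk}}{k!}\le r^{-1}k^{-3/2}e^{-kg(r)}.
\]
It follows that
\begin{equation}\label{eq:tail}
\Pr(Z_{1+\delta}\ge k)\le C(\delta+k^{-1/2})\qquad(\delta>0),
\end{equation}
and, for $0<\delta\le1/2$,
\begin{equation}\label{eq:moments}
\E Z_{1-\delta}=\delta^{-1},\qquad \E Z_{1-\delta}^2\le C\delta^{-3},\qquad \E Z_{1-\delta}^3\le C\delta^{-5}.
\end{equation}

Let $\nu_k(r)$ and $\nu_k^{\mathrm{tr}}(r)$ be the expected numbers of components and of tree components of order $k$ in $\Gamma(r)$. We need the following standard estimates in a uniform form.

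\begin{lemma}\label{lem:counts}
Let $k_*=o(n^{2/3})$ and $\eta=7k_*^{3/2}/n$.
\begin{enumerate}[label=(\roman*)]
\item For all $a,b,r$, the expected number of ordered pairs of distinct components of orders $a$ and $b$ is at most $\nu_a(r)\nu_b(r)e^{(r-1)ab/n}$. The same holds for tree components, with $\nu^{\mathrm{tr}}$ in place of $\nu$.
\item For $k\le k_*$ and $r>0$,
\[
\frac{(r-1)_+k^2}{n}\le\eta\bigl(1+kg(r)\bigr),\qquad
\nu_k(r)\le \frac{Cn}{r}\,k^{-5/2}e^{-kg(r)/2}.
\]
\item For $k\le k_*$ and $r\le2$,
\[
\nu_k^{\mathrm{tr}}(r)\asymp \frac nr\,k^{-5/2}\exp\Bigl(-kg(r)+\frac{(r-1)k^2}{2n}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take disjoint sets of sizes $a$ and $b$. The probability that both are components is the product of the individual probabilities times $e^{rab/n}$, because the $ab$ pairs between them are required to be absent only once. Also $\binom{n-a}{b}\le\binom nb e^{-ab/n}$. The same argument applies to tree components.

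For (iii), put $p=1-e^{-r/n}$. Then
\[
\nu_k^{\mathrm{tr}}(r)=\binom nk k^{k-2}p^{k-1}(1-p)^{k(n-k)+\binom k2-k+1}.
\]
Substitute $\binom nk=(1+o(1))n^ke^{-k^2/(2n)}/k!$ and $p^{k-1}=(1+o(1))(r/n)^{k-1}$, and apply Stirling's formula.

For (ii), first let $r\le2$. The first inequality follows from $(r-1)_+\sqrt k\le1+4kg(r)$. There are at most $k^{k-2}(Ck^{3/2})^j$ connected graphs with $k$ labelled vertices and $k-1+j$ edges \cite[Chapter~5]{Bol01}. Since $k^{3/2}p=o(1)$, this gives $\nu_k\le2\nu_k^{\mathrm{tr}}$, and the second inequality follows from (iii). Now let $r\ge2$. Then $rk^2/n\le\eta kg(r)$, and a union bound over spanning trees gives
\[
\nu_k(r)\le\binom nk k^{k-2}\Bigl(\frac rn\Bigr)^{k-1}e^{-rk(n-k)/n}\le\frac nr\,k^{-5/2}e^{-kg(r)+rk^2/n}.\qedhere
\]
\end{proof}

We also use the van den Berg--Kesten inequality \cite{vdBK85}: the probability that several increasing events occur on disjoint sets of edges is at most the product of their probabilities. Finally, we use the Efron--Stein inequality \cite{Ste86}. If $\varphi$ is a function of the clocks and $\varphi^{(e)}$ is its value after $\xi_e$ is resampled, then $\Var\varphi\le\frac12\sum_e\E(\varphi-\varphi^{(e)})^2$.

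\section{The $L$-skeleton decomposition and evolution}\label{sec:skeleton}

We first record what is true at every time of the process. We then define the auxiliary process and estimate the number and the sizes of its large trees.

\subsection{Structure during the evolution}

Let $F(r)$ be the forest of those edges offered by time $r$ that joined two components of the offered graph. By Kruskal's algorithm, $T=F(\infty)$ is the minimum spanning tree and $F(r)=T\cap\Gamma(r)$.

\begin{pro}\label{pro:structure}
The following hold throughout the process.
\begin{enumerate}[label=(\roman*)]
\item $F(r)\subseteq P(r)$, and the components of $F(r)$, $P(r)$ and $\Gamma(r)$ have the same vertex sets. The graphs $P(r)$ and $\Gamma(r)$ have the same tree components.
\item $\ex(P(r))$ is non-decreasing in $r$, and $e(P(r))=n-\tau(\Gamma(r))+\ex(P(r))$.
\item An addable pair has not been offered, and it was addable at all earlier times.
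\item If $W$ spans a tree in $P(r)$ and exactly one edge of $P(r)$ leaves $W$, then every non-edge inside $W$ is addable.
\item There is a constant $d$ such that $e(H)\le d|V(H)|$ for every $H\in\cP$.
\end{enumerate}
\end{pro}

\begin{proof}
An edge that joins two components or lies inside a tree component is accepted, so (i) follows by induction. Adding an edge decreases $\tau$ by at most one, so it does not decrease the excess. With (i), this gives (ii). Part (iii) holds because $\cP$ is closed under taking subgraphs. For (iv), delete the edge leaving $W$, add the new edge to the tree component $W$, and restore the deleted edge. Each step stays in $\cP$. Part (v) is Mader's theorem for proper minor-closed classes \cite{Mad67}.
\end{proof}

\subsection{Auxiliary $L$-skeleton process}

Fix an integer $L=L(n)$ with $16\le L=o(n^{2/3})$, and put
\[
\gamma=L^{-1/2},\qquad K=n\gamma^3.
\]
Then $K\to\infty$ and $KL=n\gamma$. A component is \emph{small} if it has fewer than $L$ vertices, and \emph{large} otherwise.

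The \emph{$L$-skeleton} is driven by the same clocks as the original process. It starts empty, and it takes an offered edge if and only if that edge joins two components of the offered graph, at least one of which is small. It is a subforest of $F(r)$.

By induction, each small component of $\Gamma(r)$ is spanned by one tree of the skeleton. The other trees of the skeleton are called \emph{cells}. They have at least $L$ vertices, and they partition the union of the large components. Cells never merge, and they change in only two ways.
\begin{itemize}
\item In a \emph{birth}, two small components merge into a large one, which becomes a new cell with fewer than $2L$ vertices.
\item In an \emph{absorption}, a small component is joined to a vertex of a cell and becomes part of that cell.
\end{itemize}
Let $M(r)$ be the number of vertices in cells at time $r$. It is non-decreasing, and $M(\infty)=n$.

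\begin{pro}\label{pro:cells}
W.h.p.\ the following hold.
\begin{enumerate}[label=(\roman*)]
\item At most $CK$ cells are ever born.
\item Each of $\Gamma(1-\gamma)$ and $\Gamma(1+\gamma)$ has at least $cK$ tree components with order in $[L,2L)$.
\item $M(1+2\gamma)\le Cn\gamma$.
\item The components $U$ of $\Gamma(1-\gamma)$ satisfy $\sum_U|U|^2\le2n/\gamma$.
\end{enumerate}
Moreover, the expected number of births after time $1+L^{-1/3}$ is at most $Cn\exp(-cL^{1/3})$.
\end{pro}

\begin{proof}
We use Lemma~\ref{lem:counts} with $k_*=\lceil C'L\log K\rceil$, where $C'$ is a large constant. This is allowed because $k_*^{3/2}/n=O(K^{-1}\log^{3/2}K)$.

Let $\beta$ be the total number of births, and let $b(r)\,dr$ be the expected number of births in $[r,r+dr]$. Components of orders $i$ and $j$ merge at rate $ij/n$. Also
\[
\sum_{\substack{i,j<L\\ i+j\ge L}}(ij)^{-3/2}\le 2\Bigl(\frac L2\Bigr)^{-3/2}\sum_{i<L}\ \sum_{j\ge L-i}j^{-3/2}\le\frac CL .
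\]
Lemma~\ref{lem:counts}(i),(ii) therefore gives
\begin{equation}\label{eq:births}
b(r)\le\sum_{\substack{i,j<L\\ i+j\ge L}}\frac{ij}{n}\,\nu_i(r)\nu_j(r)e^{(r-1)ij/n}\le \frac{Cn}{L}\,r^{-2}e^{-Lg(r)/3}.
\end{equation}
Integrating over $r\ge1+L^{-1/3}$ proves the last assertion of the proposition. Since $r^{-2}e^{-2g(r)}\le e^2$ and $L\ge16$, we also have
\begin{equation}\label{eq:integral}
\int_0^\infty r^{-2}e^{-Lg(r)/4}\,dr\le e^2\int_0^\infty e^{-Lg(r)/8}\,dr\le CL^{-1/2}.
\end{equation}
Hence $\E\beta\le CK$.

To bound the variance, let $S$ be a set of $k$ vertices, where $L\le k<2L$. Let $\rho_S$ be the time at which the offered graph induced on $S$ becomes connected. Call $S$ \emph{eligible} if the two components of this induced graph that merge at time $\rho_S$ are both small. Both notions depend only on the clocks inside $S$. A cell is born on $S$ exactly when $S$ is eligible and no pair leaving $S$ is offered before $\rho_S$. Given the clocks inside $S$, the latter event has probability $e^{-\rho_Sk(n-k)/n}$.

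Distinct cells are born on disjoint sets. For disjoint sets $S,S'$ of sizes $k,k'$, the joint conditional probability is the product of the two individual ones times $\exp(\min\{\rho_S,\rho_{S'}\}kk'/n)$. Given $S$, there are at most $\binom n{k'}e^{-kk'/n}$ choices for $S'$. With $h(r)=2(r-1)_+L^2/n$, we have $(\min\{\rho_S,\rho_{S'}\}-1)kk'/n\le h(\rho_S)+h(\rho_{S'})$. Consequently,
\[
\E\,\beta(\beta-1)\le\Bigl(\int_0^\infty e^{h(r)}b(r)\,dr\Bigr)^2 .
\]
Lemma~\ref{lem:counts}(ii) gives $h\le2\eta(1+Lg)$, and so $e^h-1\le C\eta e^{Lg/12}$. By \eqref{eq:births} and \eqref{eq:integral}, the last integral is at most $\E\beta+C\eta K$. Thus $\Var\beta\le CK+C\eta K^2=o(K^2)$, and Chebyshev's inequality proves (i).

For (ii), let $Y$ be the number of tree components with order in $[L,2L)$ at time $r=1\pm\gamma$. For such orders $k$, we have $kg(r)\le2$ and $\gamma k^2/n\le4/K$. Lemma~\ref{lem:counts}(iii),(i) gives $\E Y\asymp K$ and $\Var Y\le\E Y+(e^{4/K}-1)(\E Y)^2=o(K^2)$.

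For (iii), let $Y$ be the number of vertices in components of $\Gamma(1+2\gamma)$ with order in $[L,k_*]$. By Lemma~\ref{lem:giant}, w.h.p.\ $M(1+2\gamma)\le6n\gamma+Y$. Lemma~\ref{lem:counts} gives $\E Y\le Cn\gamma$ and
\[
\Var Y\le k_*\E Y+\bigl(e^{2\gamma k_*^2/n}-1\bigr)(\E Y)^2=o(n^2\gamma^2),
\]
because $k_*/(n\gamma)$ and $\gamma k_*^2/n$ are both $O(K^{-1}\log^2K)$.

For (iv) we use the variance bound of Janson and Luczak \cite{JL08}. The mean is at most $n/\gamma$ by \eqref{eq:moments}. By Lemma~\ref{lem:counts}(i) and \eqref{eq:moments}, the variance is at most $\sum_kk^4\nu_k(1-\gamma)\le Cn\gamma^{-5}=C(n/\gamma)^2/K$.
\end{proof}

After time $1-\gamma$ the cells are fed in increments that are small compared with their total size. The next proposition shows that they keep roughly the shares they have at that time.

\begin{pro}\label{pro:urn}
In the following statements, $A$ ranges over the cells.
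\begin{enumerate}[label=(\roman*)]
\item W.h.p.\ $\sum_A|A|^2\le CM(r)^2/K$ at every time $r\ge1-\gamma$.
\item There is an event $\mathcal E$ of probability $1-o(1)$ such that the final cells satisfy $\E\bigl[\mathbf 1_{\mathcal E}\sum_A|A|^3\bigr]\le CnL^3$.
\item Choose a family of cells at time $1+2\gamma$, using only the history up to that time. Let $y(r)M(r)$ be their total size at time $r$. Then w.h.p.\ $y(r)\ge c\bigl(y(1+2\gamma)-K^{-1/3}\bigr)$ for all $r\ge1+2\gamma$.
\end{enumerate}
\end{pro}

\begin{proof}
Put $x_A=|A|/M$, $Q=\sum_Ax_A^2$ and $R=\sum_Ax_A^3$. Let $\mathcal E_0$ be the event that $M\ge cKL$ and $Q\le C/K$ at time $1-\gamma$. It holds w.h.p.\ by Proposition~\ref{pro:cells}(ii),(iv), since each cell lies in a component. We work on $\mathcal E_0$.

Regard the births and absorptions after time $1-\gamma$ as the steps of a discrete process. If a step increases $M$ by $j$, put $\theta=j/(M+j)$. Since $j<2L$, we have $\theta^2\le2L\bigl(\frac1M-\frac1{M+j}\bigr)$. Therefore, on every trajectory,
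\begin{equation}\label{eq:theta}
\max\theta\le\frac CK,\qquad \sum\theta^2\le\frac{2L}{M(1-\gamma)}\le\frac CK .
\end{equation}

At each step we reveal its time, its type and the small components involved before we reveal anything else about the new edge. No pair between a small component and a cell has been offered. So, in an absorption, the other end of the new edge is uniform among the $M$ vertices in cells. The vector $x$ is then replaced by $(1-\theta)x+\theta\mathbf 1_A$, where $A$ is chosen with probability $x_A$. The new values are
\begin{align*}
Q'&=(1-\theta)^2Q+2\theta(1-\theta)x_A+\theta^2,\\
R'&=(1-\theta)^3R+3\theta(1-\theta)^2x_A^2+3\theta^2(1-\theta)x_A+\theta^3 .
\end{align*}
Conditionally, $\E x_A=Q$ and $\E x_A^2=R\le Q^{3/2}$. Hence
\begin{equation}\label{eq:drift}
\E Q'\le Q+\theta^2,\qquad \Var Q'\le4\theta^2Q^{3/2},\qquad \E R'\le R+3\theta^2Q+\theta^3 .
\end{equation}
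At a birth, $Q'=(1-\theta)^2Q+\theta^2$ and $R'=(1-\theta)^3R+\theta^3$, so \eqref{eq:drift} holds there too.

By \eqref{eq:theta} and \eqref{eq:drift}, $Q$ is at most $C_1/K$ plus a martingale started at $0$, for some constant $C_1$. Let $\sigma$ be the first step at which $Q>(C_1+1)/K$. The martingale stopped at $\sigma$ has variance $O(K^{-5/2})$. By Doob's inequality, it reaches $1/K$ with probability $O(K^{-1/2})$. So $\mathcal E=\mathcal E_0\cap\{\sigma=\infty\}$ holds w.h.p., which proves (i).

By \eqref{eq:moments}, the components of $\Gamma(1-\gamma)$ satisfy $\E\sum_U|U|^3\le Cn\gamma^{-3}$. Thus $\E[\mathbf 1_{\mathcal E_0}R]\le C/K^2$ at time $1-\gamma$. Up to step $\sigma$, the total drift of $R$ is at most $C/K^2$ by \eqref{eq:theta} and \eqref{eq:drift}. The final value of $R$ therefore satisfies $\E[\mathbf 1_{\mathcal E}R]\le C/K^2$. Since $M(\infty)=n$ and $n^3/K^2=nL^3$, this proves (ii).

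For (iii), let $\Pi$ be the running product of the factors $1-\theta$ over the births after time $1+2\gamma$. We have $1-\theta\ge e^{-2L/M(1-\gamma)}\ge e^{-C/K}$. By Proposition~\ref{pro:cells}(i), there is a constant $c_0>0$ such that w.h.p.\ $\Pi\ge c_0$ at all times. A birth does not change $y/\Pi$. An absorption changes it by an amount of conditional mean zero and absolute value at most $\theta/\Pi$. Stopped when $\Pi<c_0$, the martingale $y/\Pi$ has variance $O(1/K)$ by \eqref{eq:theta}. By Doob's inequality, w.h.p.\ it stays within $K^{-1/3}$ of $y(1+2\gamma)$.
\end{proof}

\section{From the $L$-skeleton to the spanning tree}\label{sec:tree}

In this section we prove Theorem~\ref{thm:partition}. The obstacle to splitting a tree evenly is a vertex whose many branches are each small but together large. We show that such vertices can be removed at a negligible cost.

\subsection{Tame forests}

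A \emph{branch} at a vertex $z$ of a forest $H$ is a component of $H-z$ that contains a neighbour of $z$.

\begin{definition}
A forest is \emph{$m$-tame} if at every vertex one can discard at most $73$ branches so that the remaining branches have at most $m$ vertices in total.
\end{definition}

Every subforest of an $m$-tame forest is $m$-tame. The next lemma is the usual greedy splitting of a tree (see \cite{KN06,KM23}), with tameness in place of bounded degree.

\begin{lemma}\label{lem:split}
Let $m\ge1$ be an integer. An $m$-tame forest with $v$ vertices and $j$ trees can be partitioned into at most $v/m+j$ subtrees with at most $75m$ vertices each.
\end{lemma}

\begin{proof}
Root each tree. While some tree has at least $m$ vertices, take a deepest vertex $z$ that has at least $m$ descendants, counting $z$ itself, and remove these descendants as one part. Each child of $z$ has fewer than $m$ descendants, so this part has at most $1+73m+m\le75m$ vertices. At the end, each tree leaves at most one further part, which has fewer than $m$ vertices.
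\end{proof}

\subsection{Exceptional edges of the spanning tree}

Let $\varphi_m$ be the least number of edges whose deletion makes $T$ an $m$-tame forest.

\begin{pro}\label{pro:tame}
For every integer $m=m(n)$ with $1\le m\le n^{2/3}$, w.h.p.\ $\varphi_m\le Cnm^{-5/3}$.
\end{pro}

\begin{proof}
We use the $L$-skeleton with $L=16\lceil m^{1/12}\rceil$, and we put $r_1=1+L^{-1/3}$. Let $F^\circ\subseteq T$ be the union of $F(r_1)$ and the final skeleton. Call the large components of $F(r_1)$ \emph{cores}. Each tree of $F^\circ$ is either a cell born after time $r_1$, or a core with further trees hanging from its vertices. Each hanging tree lies in the final cell of the vertex from which it hangs.

For a vertex $z$, let $j(z)$ be the number of branches of $F(r_1)$ at $z$ with at least $L$ vertices. We claim that, with at most $\max\{j(z),1\}$ exceptions, the branches of $F^\circ$ at $z$ lie in the final cell of $z$.

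If $z$ is in a cell born after $r_1$, there is no exception. If $z$ is in a hanging tree, the only exception is the branch containing the core. Suppose that $z$ is in a core. Each branch of $F^\circ$ at $z$ is then a hanging tree, or a branch of the core together with the trees hanging from it. At time $r_1$, a cell that avoids $z$ and meets a branch of the core is contained in that branch, and it has at least $L$ vertices. So a branch of the core with fewer than $L$ vertices lies in the cell of $z$, and so do the trees hanging from it. This proves the claim. It also shows that, for $z$ in a core, the only exceptions are the branches counted by $j(z)$.

Delete the following edges from $T$:
\begin{enumerate}[label=(E\arabic*)]
\item the edges outside $F^\circ$;
\item the edges of the final cells that have more than $m$ vertices;
\item for each $z$ with $j(z)>72$, the edges from $z$ to the branches counted by $j(z)$.
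\end{enumerate}
In the remaining forest, all but at most $72$ branches at any vertex $z$ lie in its final cell. If that cell has at most $m$ vertices, so do these branches together. If it has more, these branches have been detached by (E2). The remaining forest is therefore $m$-tame. We now count the deleted edges.

The number of edges in (E1) is one less than the number of trees of $F^\circ$. By Lemma~\ref{lem:giant}, w.h.p.\ only one component of $\Gamma(r_1)$ has more than $\sqrt n$ vertices. In that case, the number of edges in (E1) is at most the number of components of $\Gamma(r_1)$ with order in $[L,\sqrt n]$ plus the number of births after $r_1$. By Lemma~\ref{lem:counts}(ii) and Proposition~\ref{pro:cells}, this sum has expectation at most $Cn\exp(-cL^{1/3})\le Cnm^{-2}$.

The number of edges in (E2) is at most $m^{-2}\sum_A|A|^3$. By Proposition~\ref{pro:urn}(ii), its expectation on an event of probability $1-o(1)$ is at most $CnL^3m^{-2}\le Cnm^{-7/4}$.

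The number of edges in (E3) is at most $72\sum_z\binom{j(z)}{72}$. A set of $72$ branches counted by $j(z)$ gives distinct vertices $u_1,\ldots,u_{72}$ for which the events
\[
zu_i\in\Gamma(r_1),\qquad u_i\text{ lies in a large component of }\Gamma(r_1)\qquad(1\le i\le72)
\]
all occur on disjoint sets of edges. Each event of the first kind has probability at most $r_1/n$. By \eqref{eq:tail}, each event of the second kind has probability at most $CL^{-1/3}$. The van den Berg--Kesten inequality bounds the expected number of edges in (E3) by $CnL^{-24}\le Cnm^{-2}$.

Markov's inequality now gives a constant $C_2\ge1$ such that
\begin{equation}\label{eq:markov}
\Pr\bigl(\varphi_m>C_2nm^{-5/3}\bigr)\le\tfrac14m^{-1/12}+o(1).
\end{equation}
This proves the proposition when $m\ge\log n$.

Suppose that $m<\log n$. Resampling $\xi_e$ changes $T$ only if $e$ belongs to the old or the new tree, and then it exchanges a single edge. Such an exchange changes $\varphi_m$ by at most one, because subforests of tame forests are tame. The Efron--Stein inequality gives $\Var\varphi_m\le n$. By \eqref{eq:markov}, a median of $\varphi_m$ is at most $C_2nm^{-5/3}$. Hence w.h.p.\ $\varphi_m\le C_2nm^{-5/3}+n^{2/3}\le2C_2nm^{-5/3}$.
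\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:partition}]
If $m<75$, use single vertices. Otherwise put $m'=\lfloor m/75\rfloor$, delete $\varphi_{m'}$ edges to make $T$ an $m'$-tame forest, and apply Lemma~\ref{lem:split}. By Proposition~\ref{pro:tame}, w.h.p.\ there are at most $n/m'+\varphi_{m'}+1\le Cn/m$ parts.
\end{proof}

\section{From the spanning tree to the original process}\label{sec:original}

We now estimate the number of accepted edges outside $T$. In the first two subsections we fix a time $\lambda=1+\varepsilon\le n$ with $n\varepsilon^3\to\infty$, and we put
\[
\bar\varepsilon=\min\{\varepsilon,1\},\qquad X=n\bar\varepsilon^{\,2}\varepsilon .
\]
Then $X\to\infty$ and $X\le n^2$. We show that $\ex(P(\lambda))\asymp\sqrt X$ w.h.p.

\subsection{Linked parts and the upper bound}

\begin{pro}\label{pro:upper}
W.h.p.\ $\ex(P(\lambda))\le C\sqrt X$.
\end{pro}

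\begin{proof}
If $\varepsilon\ge1$, let $V'=V$. Otherwise let $V'$ be the vertex set of the largest component of $\Gamma(\lambda)$. In both cases $T[V']$ is a tree. By Lemma~\ref{lem:giant}, w.h.p.\ $|V'|\le3n\bar\varepsilon$ and no component outside $V'$ contributes to the excess. It therefore suffices to count the edges of $P(\lambda)$ that lie inside $V'$ and outside $T$. We call them \emph{extra} edges.

Put $m=\lceil\sqrt{n/\varepsilon}\,\rceil$. Then $m\le2\sqrt{n/\varepsilon}$, $m=o(n^{2/3})$ and $n\bar\varepsilon/m\le\sqrt X$. Also
\[
nm^{-5/3}\le n^{1/6}\varepsilon^{5/6}\le\sqrt X,
\]
since the ratio of the last two terms is $(n\varepsilon^2)^{-1/3}$ if $\varepsilon\le1$ and $(\varepsilon/n)^{1/3}$ if $\varepsilon\ge1$. Apply Proposition~\ref{pro:tame}, restrict the tame forest to $V'$, and apply Lemma~\ref{lem:split}. W.h.p.\ we obtain a partition of $T[V']$ into at most $C\sqrt X$ subtrees, called \emph{parts}, with at most $75m$ vertices each.

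Condition on $T$ and on the clocks of its edges. This determines $V'$, and we choose the partition as a function of these data. A spanning tree is the minimum one exactly when the clock of every other pair exceeds the largest clock on the tree path between its ends. So the clocks outside $T$ are conditionally independent, and each equals this maximum plus an exponential variable with mean $n$. In particular, if we now reveal them in time order, each pair outside $T$ is offered at rate at most $1/n$.

Call two distinct parts \emph{linked} once an extra edge between them has been accepted, and regard each part as linked to itself. The final graph $P(\infty)$ contains $T$. Deleting the vertices outside $V'$ and contracting the parts therefore gives a graph in $\cP$. By Proposition~\ref{pro:structure}(v), at most $C\sqrt X$ pairs of parts are ever linked.

Each extra edge either creates a link or joins two parts that are already linked. There are at most $C\sqrt X$ edges of the first kind. Edges of the second kind are offered at rate at most
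\[
C\sqrt X\cdot\frac{(75m)^2}{n}\le\frac{C\sqrt X}{\varepsilon}.
\]
The interval $[1-\bar\varepsilon,\lambda]$ has length at most $2\varepsilon$. By comparison with a Poisson process, w.h.p.\ at most $C\sqrt X$ extra edges are accepted in this interval. If $\varepsilon\ge1$, the interval starts at $0$ and the proof is complete.

Suppose that $\varepsilon<1$, and remove the conditioning. The extra edges accepted before time $1-\varepsilon$ close distinct cycles of $\Gamma(1-\varepsilon)$ inside $V'$. Put $v=\lceil n\varepsilon/2\rceil$, so that $v\ge\varepsilon^{-2}$ and w.h.p.\ $|V'|\ge v$. A given cycle of length $\ell$ is present at time $1-\varepsilon$ with probability at most $((1-\varepsilon)/n)^\ell$. Given that it is present, the order of its component in $\Gamma(\lambda)$ is dominated by a sum of $\ell$ copies of $Z_\lambda$. By Markov's inequality and \eqref{eq:tail}, this order is at least $v$ with probability at most
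\[
\frac{\ell\,\E\min\{Z_\lambda,v\}}{v}\le C\ell(\varepsilon+v^{-1/2})\le C\ell\varepsilon .
\]
There are at most $n^\ell/\ell$ possible cycles of length $\ell$. So the expected number of cycles of $\Gamma(1-\varepsilon)$ that lie in a component of $\Gamma(\lambda)$ of order at least $v$ is at most $C\varepsilon\sum_\ell(1-\varepsilon)^\ell\le C$. Hence w.h.p.\ at most $\sqrt X$ extra edges are accepted before time $1-\varepsilon$.
\end{proof}

\subsection{Anchored cells and the lower bound}

We now use the $L$-skeleton with
\[
L=16\bigl\lceil(n^2/X)^{1/3}\bigr\rceil .
\]
Then $L=o(n^{2/3})$ and $c\sqrt X\le K\le\sqrt X$. Moreover $\gamma\le\bar\varepsilon/4$. This is clear if $\varepsilon\ge1$, and otherwise $(\gamma/\varepsilon)^3=K/X\to0$.

Let $V_0$ be the vertex set of the largest component of $\Gamma(1+\gamma)$. By Lemma~\ref{lem:giant} and Proposition~\ref{pro:cells}(ii), w.h.p.\ $|V_0|\ge n\gamma/2$ and we can choose other components $A_1,\ldots,A_J$ of $\Gamma(1+\gamma)$ with orders in $[L,2L)$, where $J\asymp K$. We condition on a history up to time $1+\gamma$ with these properties. Each $A_i$ is a single cell, since it is too small to contain two. Let $A_i(r)$ be this cell at time $r\ge1+\gamma$.

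An index $i$ is \emph{free} until the first time after $1+\gamma$ at which an edge between $A_i(r)$ and another cell is offered. We call this edge the \emph{exit edge} $f_i$. While $i$ is free, $A_i(r)$ is a component of $\Gamma(r)$, so $f_i\in T$. We call $i$ \emph{anchored} if $f_i$ is offered by time $1+2\gamma$ and has an end in $V_0$.

\begin{lemma}\label{lem:anchored}
There is a constant $c_1>0$ such that w.h.p.
\[
\sum_{i\text{ anchored}}|A_i(r)|\ge c_1M(r)\qquad\text{for all }r\ge1+2\gamma .
\]
\end{lemma}

\begin{proof}
Some pair between $A_i$ and $V_0$ is offered during $(1+\gamma,1+2\gamma]$ with probability at least
\[
1-\exp\Bigl(-\frac{\gamma}{n}\cdot L\cdot\frac{n\gamma}{2}\Bigr)=1-e^{-1/2}>\frac13,
\]
and these events are independent for different $i$. If this event occurs, then $i$ is not free at time $1+2\gamma$. An edge is the exit edge of at most two indices. So w.h.p.\ at least $J/6$ distinct exit edges are offered by time $1+2\gamma$.

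At time $r$, let $a$ be the total size of the cells $A_i(r)$ with $i$ free. The pairs that would be exit edges are all unoffered. There are at most $aM(r)$ of them, and exactly $a|V_0|$ have an end in $V_0$. As long as $M(r)\le Cn\gamma$, each exit edge therefore has an end in $V_0$ with conditional probability at least $|V_0|/M(r)\ge c$. By Proposition~\ref{pro:cells}(iii), w.h.p.\ this bound on $M(r)$ holds until time $1+2\gamma$. Comparing the first $\lceil J/6\rceil$ exit edges with independent trials, we find that w.h.p.\ at least $cK$ indices are anchored.

At time $1+2\gamma$, the anchored cells then have at least $cKL=cn\gamma\ge c'M(1+2\gamma)$ vertices, for a constant $c'>0$. Proposition~\ref{pro:urn}(iii) completes the proof.
\end{proof}

\begin{pro}\label{pro:lower}
W.h.p.\ $\ex(P(\lambda))\ge c\sqrt X$.
\end{pro}

\begin{proof}
Let $\mu(r)$ be the number of edges outside $T$ in the component of $P(r)$ that contains $V_0$. It is non-decreasing, and $\ex(P(r))\ge\mu(r)-1$.

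Let $r\ge1+\varepsilon/2\ge1+2\gamma$. For an anchored index $i$, let $W_i$ be the vertex set of the component of $F(r)-f_i$ that contains $A_i(r)$. The set $V_0$ is connected in $F(r)-f_i$ and contains the other end of $f_i$. So $W_i$ is a component of $F(r)-V_0$, and $f_i$ is the only edge of $F(r)$ leaving it. The edges $f_i$ of anchored indices are distinct, and hence the sets $W_i$ are pairwise disjoint.

Call an anchored index $i$ \emph{clean} at time $r$ if no edge of $P(r)$ outside $T$ has an end in $W_i$. At most $2\mu(r)$ anchored indices are not clean. If $i$ is clean, then by Proposition~\ref{pro:structure}(iii),(iv) all non-edges inside $W_i$ are addable and unoffered. Since $|W_i|\ge|A_i(r)|\ge16$, their number is
\[
\binom{|W_i|-1}{2}\ge\frac{|A_i(r)|^2}{4}.
\]
Offering any one of them increases $\mu$.

By Lemma~\ref{lem:anchored}, Proposition~\ref{pro:urn}(i) and Lemma~\ref{lem:giant} with $\delta=\bar\varepsilon/2$, there is a constant $C_3$ such that w.h.p.\ the inequalities
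\begin{equation}\label{eq:good}
\sum_{i\text{ anchored}}|A_i(r)|\ge c_1M(r),\qquad
\sum_i|A_i(r)|^2\le\frac{C_3M(r)^2}{K},\qquad
M(r)\ge\frac{n\bar\varepsilon}{4}
\end{equation}
hold for all $r\ge1+\varepsilon/2$. Put $c_2=c_1^2/(8C_3)$. Let $\sigma$ be the first time $r\ge1+\varepsilon/2$ at which \eqref{eq:good} fails or $\mu(r)>c_2K$.

Let $1+\varepsilon/2\le r<\sigma$. By the Cauchy--Schwarz inequality, the anchored cells that are not clean have total size at most
\[
\sqrt{2c_2K}\cdot\sqrt{C_3/K}\;M(r)=\frac{c_1}{2}M(r).
\]
The clean cells therefore have total size at least $c_1M(r)/2$, and there are at most $J$ of them. Using the Cauchy--Schwarz inequality again, we see that $\mu$ increases at rate at least
\[
\frac1{4n}\sum_{i\text{ clean}}|A_i(r)|^2\ge\frac{c_1^2M(r)^2}{16nJ}\ge\frac{cn\bar\varepsilon^{\,2}}{K}.
\]
The interval $[1+\varepsilon/2,\lambda]$ has length $\varepsilon/2$, and $n\bar\varepsilon^{\,2}\varepsilon/K=X/K\ge\sqrt X$. By comparison with a Poisson process, w.h.p.\ either $\sigma\le\lambda$ or $\mu(\lambda)\ge c\sqrt X$. Since \eqref{eq:good} holds w.h.p., the first alternative gives $\mu(\lambda)>c_2K$. In both cases $\mu(\lambda)\ge c\sqrt X$.
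\end{proof}

\subsection{The excess and its consequences}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:main}]
First suppose that $t\le n^2/10$. Put $\lambda_-=1+s/n$ and $\lambda_+=1+8s/n$, so that $\lambda_+\le n$. The number of pairs offered by time $\lambda$ is binomial with mean $N(1-e^{-\lambda/n})$. At $\lambda_-$ this mean is at most $t-s/2$. At $\lambda_+$ it equals $t+3s-O(1)$ if $s\le n$, and it is at least $5t/4$ if $s\ge n$. Both variances are $O(t)$, and $s/\sqrt t\to\infty$. Hence w.h.p.
\[
P(\lambda_-)\subseteq P_t\subseteq P(\lambda_+).
\]
At both times $X\asymp s^3/t^2$. The result follows from Propositions~\ref{pro:upper}, \ref{pro:lower} and \ref{pro:structure}(ii).

If $t>n^2/10$, then $s^{3/2}/t\asymp n$. The lower bound follows from the case $t=\lfloor n^2/10\rfloor$ by monotonicity. The upper bound follows from Proposition~\ref{pro:structure}(v).
\end{proof}

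For the corollaries we use two facts from \cite{ER59,ER60}. If $t/n\to\infty$ and $ne^{-2t/n}\to\infty$, then w.h.p.\ $\tau(\Gamma_t)=(1+o(1))ne^{-2t/n}$. Also, w.h.p.\ $\Gamma_t$ becomes connected at step $(1/2+o(1))n\log n$.

\begin{proof}[\bfseries\upshape Proof of Corollary~\ref{cor:queries}]
By Proposition~\ref{pro:structure}(ii),
\[
e(P_t)-n=\ex(P_t)-\tau(\Gamma_t).
\]
Put $w=\sqrt{n\log n}$.

For (i), fix $a\ne0$ and let $t=\lfloor\frac n2(\log(n/k)+a)\rfloor$. W.h.p.\ $\tau(\Gamma_t)=(1+o(1))ke^{-a}$ and $\ex(P_t)=O(w)=o(k)$. So $e(P_t)>n-k$ if $a>0$, and $e(P_t)<n-k$ if $a<0$.

For (ii), fix $a$ and let $t=\lfloor\frac n4(\log n-\log\log n)+an\rfloor$. W.h.p.\ $\tau(\Gamma_t)=(1+o(1))we^{-2a}$ and $cw\le\ex(P_t)\le Cw$, where $c$ and $C$ do not depend on $a$. So $e(P_t)>n$ if $a$ is a large positive constant, and $e(P_t)<n-k$ if $-a$ is a large positive constant.

For (iii), part (ii) gives $q(n+k)\ge q(n)\ge\frac15n\log n$. If $k\ge w$ and $t=\lfloor ak^2\rfloor$ for a small constant $a>0$, then w.h.p.\ $e(P_t)\le n+C\sqrt t<n+k$. These two bounds give the lower estimate. For the upper estimate, let $t=\lceil a(n\log n+k^2)\rceil$ for a large constant $a$. We have $t\le N$ if $\delta$ is small. W.h.p.\ $\tau(\Gamma_t)=0$ and $e(P_t)\ge n+c\sqrt t\ge n+k$.
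\end{proof}

\begin{proof}[\bfseries\upshape Proof of Corollary~\ref{cor:further}]
For (i), w.h.p.\ the process becomes connected between steps $\frac13n\log n$ and $n\log n$. By Theorem~\ref{thm:main} and monotonicity, its excess at that moment is $\Theta(\sqrt{n\log n})$. Its number of edges is then $n$ plus its excess.

For (ii), Proposition~\ref{pro:structure}(iii) shows that $\add(j)$ is non-increasing in $j$ and that $e_{j+1}$ is accepted with conditional probability $\add(j)/(N-j)$. W.h.p.\ $P_{\lfloor t/2\rfloor}$ is connected and has a cycle. From then on, each accepted edge increases the excess by one.

Let $a$ be a large constant. As long as $\add(j)\ge an^2/\sqrt t$, each edge is accepted with conditional probability at least $2a/\sqrt t$. So, apart from an event of probability $o(1)$, the inequality $\add(t)\ge an^2/\sqrt t$ implies that at least $a\sqrt t/2$ edges are accepted between steps $t/2$ and $t$. For large $a$ this contradicts Theorem~\ref{thm:main}, which proves the upper estimate.

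For the lower estimate, choose an integer $a$ so large that Theorem~\ref{thm:main} gives $\ex(P_{at})-\ex(P_t)\ge\sqrt t$ w.h.p. Choose $\delta$ so that $at\le N/2$. If $\add(t)\le n^2/(16a\sqrt t)$, then each edge between steps $t$ and $at$ is accepted with conditional probability at most $1/(3a\sqrt t)$. In that case, with conditional probability $1-o(1)$, fewer than $\sqrt t$ of them are accepted. Hence w.h.p.\ $\add(t)>n^2/(16a\sqrt t)$.

For (iii), Proposition~\ref{pro:structure}(i) shows that the number of rejected edges is $\ex(\Gamma_t)-\ex(P_t)$. W.h.p.\ the first term is $(16/3+o(1))s^3/n^2$ \cite{Luc90,JKLP93}. By Theorem~\ref{thm:main}, the second term is $O(s^{3/2}/n)=o(s^3/n^2)$.
\end{proof}

\end{document}
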